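\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}

\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}
\def\oh#1#2{{\bf O}_{#1}(#2)}
\def\zent#1{{\bf Z}(#1)}
\def\fit#1{{\bf F}(#1)}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Aut}{{\rm Aut}}

\begin{document}

\title[Equal order pairs]{Short proofs of the structure theorems for equal order pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

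\begin{abstract}
A finite group $G$ and a normal subgroup $1<N<G$ form an {\it equal order pair} when the order of elements is constant on each nontrivial coset of $N$. We give short proofs of the four structure theorems for these pairs due to Camina, Camina, Lewis, Pacifici, Sanus and Vergani. The central one says that $G/N$ is a $p$-group if $N$ is not nilpotent, and it identifies the nonabelian composition factors of $N$. We deduce its first assertion from Frobenius' normal complement theorem, with no classification result. The second follows from the list of simple groups by one argument valid for all primes. We also correct the original statement about chief factors, which need not be simple.
\end{abstract}

\maketitle

\section{Introduction}

All groups are finite, apart from the algebraic groups of Section~\ref{notnil} and their automorphism groups. In \cite{camina}, A.~R.~Camina studied normal subgroups $N$ of a group $G$ such that each nontrivial coset of $N$ lies in one conjugacy class of $G$. A.~R.~Camina, R.~D.~Camina, M.~L.~Lewis, E.~Pacifici, L.~Sanus and M.~Vergani show in \cite{EOP} that much of the resulting theory depends only on element orders, by means of the following notion.

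\medskip
\noindent{\bf Definition:} A group $G$ and a normal subgroup $N$ with $1<N<G$ form an {\it equal order pair} $(G,N)$ if $xn$ and $x$ have the same order whenever $x\in G\setminus N$ and $n\in N$.
\medskip

Their results are Theorems~A to~D below, of which Theorem~D is the deepest. The purpose of this note is to prove them more simply. The first compares $N$ with the Fitting subgroup $\fit G$.

\begin{ThmA}
For an equal order pair $(G,N)$, we have $N\subseteq\fit G$ or $\fit G\subseteq N$. If $N<\fit G$, then $|\fit G|$ is a prime power.
\end{ThmA}

The next two belong to the case in which $N$ is nilpotent.

\begin{ThmB}
Suppose that $(G,N)$ is an equal order pair with $N$ nilpotent.
\begin{enumeratei}
\item If $N$ is a $p$-group, then $NH$ is a Frobenius group with kernel $N$ and complement $H$ for each $p'$-subgroup $H\neq1$ of $G$. Hence, for $q\neq p$, each Sylow $q$-subgroup of $G$ is cyclic or generalized quaternion.
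\item If $|N|$ is not a prime power, then $N=\fit G$, and $NQ/(N\cap Q)$ is a Frobenius group with kernel $N/(N\cap Q)$ and complement $Q/(N\cap Q)$ for each Sylow subgroup $Q\not\subseteq N$ of $G$. Hence each Sylow subgroup of $G/N$ is cyclic or generalized quaternion.
\end{enumeratei}
\end{ThmB}

Write $\pi(N)$ for the set of prime divisors of $|N|$. Let $\mathcal R$ consist of the primes $p$ such that $(p+1)/2$ is prime and $p-1=2^a3^b$ with $a\geq2$ and $b\geq0$.

\begin{ThmC}
Suppose that $(G,N)$ is an equal order pair, $G/N$ is nonsolvable and $|N|$ is not a prime power. Let $R/N$ be the solvable radical and $K/N$ the solvable residual of $G/N$. Then, for some $p\in\mathcal R\cup\{7,17\}$:
\begin{enumeratei}
\item $G/R\cong\PSL_2(p)$ or $G/R\cong\PGL_2(p)$.
\item $K/N\cong\SL_2(p)$.
\item If a Sylow $r$-subgroup of $K/N$ is normal for some $r\in\pi(N)$, then $p=5$. If not, then $\pi(N)=\{3,p\}$ for $p\neq5$, and $\pi(N)\subseteq\{2,3,5\}$ for $p=5$.
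\end{enumeratei}
\end{ThmC}

The main theorem deals with the remaining case. Given $1<H<G$ and a normal subgroup $L<H$ of $H$, one calls $(G,H,L)$ a {\it Frobenius-Wielandt triple} if $H\cap H^g\subseteq L$ for each $g\in G\setminus H$.

\begin{ThmD}
Suppose that $(G,N)$ is an equal order pair with $N$ not nilpotent.
\begin{enumeratei}
\item For some prime $p$, the set $G\setminus N$ consists of $p$-elements, and so $G/N$ is a $p$-group.
\item $(G,P,P\cap N)$ is a Frobenius-Wielandt triple for each Sylow $p$-subgroup $P$ of $G$.
\item If $N$ is nonsolvable, then $p=2$, and each nonsolvable chief factor $U/V$ of $G$ with $U\subseteq N$ is a direct power of $\PSL_2(3^{2^r})$ for some $r>0$.
\end{enumeratei}
\end{ThmD}

Part (c) is stated in \cite{EOP}, following C.~Shao and Q.~Jiang \cite{SJ}, with $U/V$ itself isomorphic to $\PSL_2(3^{2^r})$. That form is false: in Remark~\ref{example} we have $U/V\cong{\rm A}_6\times{\rm A}_6$. The words ``a direct power of'' are our only change to the content of the four theorems.

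In \cite{EOP}, the proof of Theorem~D(a) splits according to the number of primes dividing $|G/N|$. It uses two structure theorems of Lewis \cite{lewis}, an inductive lemma, and Brandl's classification of the groups whose elements all have prime-power order. We replace these by one observation: if a $p$-subgroup is not contained in $N$, then its normalizer in $N$ is a $p$-group. This also gives Theorems~A and~D(b) in a few lines each. Besides elementary group theory, Theorems~A, B, D(a) and D(b) then need only Frobenius' normal complement theorem and the Hughes-Thompson-Kegel theorem, which \cite{EOP} uses as well.

Theorem~D(c) is deduced in \cite{EOP} from \cite{GN} and \cite{SJ}. Its core is the determination of the simple groups $S$ having a coset in $\Aut(S)$ made of $p$-elements, for which the closest earlier work is by A.~Lucchini and N.~Otmen \cite[Lemma~15 and Proposition~16]{LO}. For odd $p$ they use the theory of self-normalizing Sylow subgroups \cite{GMN}. For $p=2$ they use an earlier lemma on cosets in groups of Lie type, and matrix computations in $\PSL_2(q)$. We use none of these results. We do still need the classification of the finite simple groups and the standard description of their automorphisms.

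Finally, Theorem~C rests in \cite{EOP} on the classification of perfect $p'$-semiregular groups by P.~Fleischmann, W.~Lempken and P.~H.~Tiep \cite[Theorem~4.1]{FLT}. Here the group $\SL_2(p)$ is supplied by a 1955 theorem of M.~Suzuki, and the restrictions on $p$ and $\pi(N)$ are derived from the ordinary character table of $\GL_2(p)$.

\section{Preliminary results}\label{prelim}

We shall use two classical theorems.

\begin{itemize}
\item (Frobenius, \cite[IV, 5.8]{huppert}.) A group has a normal $p$-complement if the normalizer of each of its nontrivial $p$-subgroups has one.
\item (Hughes-Thompson-Kegel, \cite[V, 8.13]{huppert}.) Let $p$ be a prime and $\sigma$ an automorphism of a group $N$. If $\sigma^p=1$ and $nn^\sigma\cdots n^{\sigma^{p-1}}=1$ for all $n\in N$, then $N$ is nilpotent.
\end{itemize}

The first lemma comes from \cite[Section~2]{EOP}, where it is adapted from \cite{camina}.

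\begin{lemma}\label{basic}
Let $(G,N)$ be an equal order pair, $x\in G\setminus N$, and $\pi$ a set of primes.
\begin{enumeratei}
\item If $xN$ is a $\pi$-element of $G/N$, then $x$ is a $\pi$-element and $\cent Nx$ is a $\pi$-group.
\item If $x$ has prime order, then $N$ is nilpotent.
\end{enumeratei}
\end{lemma}

\begin{proof}
In (a), the $\pi$-part of $x$ lies in $xN$, so it has the same order as $x$. Thus $xN$ consists of $\pi$-elements, and each $n\in\cent Nx$ is the product of the commuting $\pi$-elements $x^{-1}$ and $xn$. In (b), if $x$ has order $p$, then $nn^{x^{-1}}\cdots n^{x^{-(p-1)}}=(nx)^p=1$ for all $n\in N$, and the Hughes-Thompson-Kegel theorem applies.
\end{proof}

The second lemma is the observation announced in the Introduction. It is implicit in the Frobenius-Wielandt property of \cite[Lemma~4.1]{EOP}, but it is much easier to prove directly.

\begin{lemma}\label{key}
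Let $(G,N)$ be an equal order pair and $p$ a prime. If $Q$ is a $p$-subgroup of $G$ with $Q\not\subseteq N$, then $\norm NQ$ is a $p$-group.
\end{lemma}

\begin{proof}
Take $x\in Q\setminus N$ and $n\in\norm NQ$. Then $xn$ is a $p$-element, and it has the same image as $n$ in $\norm GQ/Q$. Hence $n$ is a $p$-element.
\end{proof}

\section{Theorem A}

For Theorem~A it suffices to apply Lemma~\ref{key} to normal subgroups.

\begin{proof}[Proof of Theorem A]
Suppose $\fit G\not\subseteq N$, so that $\oh pG\not\subseteq N$ for some prime $p$. By Lemma~\ref{key}, $N$ is a $p$-group, and so $N\subseteq\fit G$. If $\oh qG\neq1$ for a prime $q\neq p$, then $\oh qG\not\subseteq N$, and the same lemma makes $N\neq 1$ a $q$-group, which is absurd. Thus $\fit G=\oh pG$.
\end{proof}

\section{When $N$ is nilpotent}

We begin with Theorem~B, which is a direct consequence of Lemma~\ref{basic}(a), essentially as in \cite{EOP}.

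\begin{proof}[Proof of Theorem B]
In (a), let $1\neq h\in H$. Then $\cent Nh$ is a $p'$-group by Lemma~\ref{basic}(a), so it is trivial and $NH$ is a Frobenius group.

In (b), Theorem~A gives $N=\fit G$. If $Q$ is a Sylow $q$-subgroup of $G$, then $N=(N\cap Q)\times M$ with $M=\oh{q'}N\neq1$, and $NQ/(N\cap Q)\cong M\rtimes (Q/(N\cap Q))$. By Lemma~\ref{basic}(a), $\cent Mx=1$ for all $x\in Q\setminus N$, as required.

The last assertions of (a) and (b) hold because a Frobenius complement of prime-power order is cyclic or generalized quaternion \cite[V, \S8]{huppert}.
\end{proof}

Following \cite{FLT}, call a nonzero finite-dimensional module {\it $r'$-semiregular} if no nontrivial $r'$-element fixes a nonzero vector. The next lemma gives the only information on these modules that we need. Its conclusion is known from \cite[Theorem~4.1]{FLT}.

Our proof uses the following entries of the character table of $\GL_2(p)$ (see \cite[\S5.2]{FH}). A nonlinear irreducible character $\chi$ has degree $p-1+e$ with $e\in\{0,1,2\}$, and $|\chi(y)|\leq2-e$ for each matrix $y$ with no eigenvalue in ${\rm GF}(p)$.

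\begin{lemma}\label{SL2}
Let $p\geq5$ and $r\neq p$ be primes, and suppose that $\SL_2(p)$ has an $r'$-semiregular module $V$ in characteristic $r$. If $s\neq r$ is an odd prime dividing $p^2-1$, then $s=(p+1)/2$.
\end{lemma}

\begin{proof}
We may take the field to be algebraically closed. Let $W$ be an irreducible submodule of the $\GL_2(p)$-module induced from $V$. Its restriction to $\SL_2(p)$ lies in a direct sum of conjugates of $V$, so it is $r'$-semiregular. Hence $W$ is the direct sum of the eigenspaces for the $p-1$ nontrivial characters of the upper unitriangular group. The diagonal matrices permute these spaces transitively, so $p-1$ divides $\dim W$.

If $s$ divides $p-1$, then a diagonal element of order $s$ in $\SL_2(p)$ permutes the eigenspaces in orbits of length $s$. It therefore fixes a nonzero vector, a contradiction. So $s$ divides $p+1$, and the nontrivial elements of a subgroup $C\subseteq\SL_2(p)$ of order $s$ have no eigenvalue in ${\rm GF}(p)$.

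The Brauer character $\varphi$ of $W$ is a constituent of the reduction modulo $r$ of an irreducible character $\chi$, say of degree $p-1+e$. As $2(p-1)>p+1$, we get $\varphi(1)=p-1$, and the other constituents have total degree $e$. Thus $|\varphi(y)|\leq|\chi(y)|+e\leq2$ for $1\neq y\in C$. Since $C$ fixes no nonzero vector, $\sum_{y\in C}\varphi(y)=0$, whence $p-1\leq2(s-1)$. So $s\geq(p+1)/2$, and equality holds because $s$ divides $(p+1)/2$.
\end{proof}

Suzuki's theorem \cite[Theorem~E]{suzuki} concerns a nonsolvable group whose Sylow subgroups are all cyclic or generalized quaternion. It says that such a group has a subgroup of index at most $2$ isomorphic to $\SL_2(p)\times Z$, with $p\geq5$ a prime and $Z$ solvable. We also use Theorem~D(a), whose proof depends only on Section~\ref{prelim}.

\begin{proof}[Proof of Theorem C]
By Theorem~D(a), $N$ is nilpotent. By Theorem~B(b) and Suzuki's theorem, $L=K/N$ is isomorphic to $\SL_2(p)$ for a prime $p\geq5$. The centralizer of $L/\zent L$ in $G/N$ meets $L$ in $\zent L$, so it is solvable. The quotient by it lies between $\PSL_2(p)$ and $\Aut(\PSL_2(p))=\PGL_2(p)$. This centralizer is therefore $R/N$, and (a) and (b) hold.

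If $p=5$, then $p\in\mathcal R$, and (c) holds because the Sylow $r$-subgroups of $L$ are trivial for $r>5$. So let $p\geq7$. For $r\in\pi(N)$, the group ${\bf\Omega}_1(\zent{\oh rN})$ is a $G/N$-module, and it is $r'$-semiregular by Lemma~\ref{basic}(a). If $r\notin\{3,p\}$, then Lemma~\ref{SL2} with $s=3$ gives $p=5$. Hence $\pi(N)=\{3,p\}$. As $L$ has no normal Sylow subgroup for either prime, (c) follows.

It remains to show that $p\in\mathcal R\cup\{7,17\}$. By Lemma~\ref{SL2} with $r=3$, any prime $s\geq5$ dividing $p^2-1$ equals $(p+1)/2$. In particular $p-1=2^a3^b$. If $(p+1)/2$ is prime, then it is odd, so $a\geq2$ and $p\in\mathcal R$. Otherwise the consecutive integers $(p\pm1)/2\geq3$ are $2^i$ and $3^j$ in some order. If $2^i=3^j+1$, then $i=2$ because $8\nmid3^j+1$, and $p=7$. If $2^i=3^j-1$, then $j$ is even because $4\mid 2^i$. Both of $3^{j/2}\pm1$ are then powers of $2$, so $j=2$ and $p=17$.
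\end{proof}

\section{When $N$ is not nilpotent}\label{notnil}

We first prove the two parts of Theorem~D that do not involve simple groups. The Frattini argument is applied as in \cite[Lemma~6.1]{EOP}, but to every subgroup of prime-power order of $G/N$.

\begin{proof}[Proof of Theorem D(a) and (b)]
By Lemma~\ref{basic}(b), all elements of prime order of $G$ lie in $N$. So Lemma~\ref{key} and Cauchy's theorem give, for every prime $q$:
\begin{equation}\label{local}
\text{if $Q\not\subseteq N$ is a $q$-subgroup of $G$, then $\norm GQ$ is a $q$-group.}
\end{equation}
Let $H/N$ be a nontrivial $q$-subgroup of $G/N$, and $Q$ a Sylow $q$-subgroup of $H$. Then $H=NQ$, and $\norm GH=N\norm GQ$ by the Frattini argument. By \eqref{local}, the normalizer of $H/N$ in $G/N$ is a $q$-group. Frobenius' theorem now shows that $G/N$ has a normal $q$-complement for every $q$, so $G/N$ is nilpotent. It is then the normalizer of a nontrivial Sylow $p$-subgroup for some $p$, and hence it is a $p$-group. With Lemma~\ref{basic}(a), this proves (a).

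By \eqref{local} we have $\norm GP=P$. For (b) it is thus enough to show that distinct Sylow $p$-subgroups $P_1$, $P_2$ of $G$ intersect inside $N$. If not, choose them so that $D=P_1\cap P_2\not\subseteq N$ is as large as possible. By \eqref{local}, $\norm GD$ lies in a Sylow $p$-subgroup $P_3$. For $i=1,2$ we have $P_i\cap P_3\supseteq\norm{P_i}D>D$. The choice of $D$ forces $P_1=P_3=P_2$, a contradiction.
\end{proof}

For part (c) we recall three standard facts about a simple group $S$ of Lie type in characteristic $\ell$. Write $S={\bf O}^{\ell'}(X^F)$, where $X$ is a simple algebraic group of adjoint type and $X^F$ is the fixed-point group of a Steinberg endomorphism $F$. Let $\mathcal A$ be the group of abstract automorphisms of $X$ generated by the Frobenius map $x_a(t)\mapsto x_a(t^\ell)$ and the standard graph automorphisms. These include the exceptional ones for $B_2$ and $F_4$ when $\ell=2$, and for $G_2$ when $\ell=3$. We may take $F\in\mathcal A$.

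\begin{enumerate}[(L1)]
\item $\Aut(S)=X^F\rtimes\Gamma$, where the group $\Gamma$ generated by the field and graph automorphisms is induced by elements of $\mathcal A$ \cite[Theorem~2.5.1]{GLS}.
\item Each $\ell'$-element of $S$ lies in an $F$-stable maximal torus $T$ of $X$, and $X^F=S\,T^F$ for every such torus (\cite[Proposition~26.6]{MT}, \cite[Theorem~2.2.6]{GLS}).
\item The subgroup $Y={\bf O}^{\ell'}(\cent X{\mathcal A})$ of $\cent S\Gamma$ is a group of Lie type over ${\rm GF}(\ell)$. It is untwisted of the same type as $X$ if $X$ has no graph automorphism. Otherwise its type is as follows, with $B_1=A_1$ \cite[Sections~1.15 and~2.2]{GLS}.
\end{enumerate}
\[
\begin{array}{c|cccccccc}
X&A_{2n}&A_{2n-1}\ (n\geq2)&D_4&D_n\ (n\geq5)&E_6&B_2&F_4&G_2\\ \hline
Y&B_n&C_n&G_2&B_{n-1}&F_4&{}^2B_2&{}^2F_4&{}^2G_2
\end{array}
\]
By the order formulas, $|Y|$ has at least three prime divisors unless $Y$ is $A_1(2)$, $A_1(3)$ or ${}^2B_2(2)$. These groups have orders $6$, $12$ and $20$.

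The next result is proved in \cite{LO}, where the fixed points of field and graph automorphisms are used for the case $p=\ell=2$. By (L2), diagonal automorphisms preserve the semisimple classes of $S$. This well-known fact lets that idea handle all $p$ and $\ell$ together.

\begin{proposition}\label{simple}
Let $S$ be a nonabelian simple group, $\alpha\in\Aut(S)$ and $p$ a prime. If $\alpha S$ consists of $p$-elements, then $p=2$ and $S\cong\PSL_2(3^{2^r})$ for some $r>0$.
\end{proposition}

\begin{proof}
If $\beta\in\alpha S$ centralizes $y\in S$, then $\beta$ and $\beta y$ are commuting $p$-elements. Thus
\begin{equation}\label{cent}
\cent S\beta\text{ is a $p$-group for every }\beta\in\alpha S.
\end{equation}
In particular, $\alpha\notin S$. If $S$ is ${\rm A}_n$ with $n\geq7$, a sporadic group or the Tits group, it follows that $|\Aut(S):S|=2$ and $\alpha S=\Aut(S)\setminus S$. This set contains an element of order divisible by $6$: take $(1\,2)(3\,4\,5)$ for ${\rm A}_n$, and see \cite{atlas} for the others. So, by the classification, $S$ is of Lie type, and we use the notation above.

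Write $\alpha=d\gamma$ with $d\in X^F$ and $\gamma\in\Gamma$. Let $y$ be an $\ell'$-element of $\cent S\gamma$, and $T$ an $F$-stable maximal torus containing $y$. By (L2), $\alpha S$ contains $t\gamma$ for some $t\in T^F$. This element centralizes $y$, so $y$ is a $p$-element by \eqref{cent}. Hence $\cent S\gamma$ and its subgroup $Y$ are $\{p,\ell\}$-groups. By (L3), either $X$ has type $A_1$ or $A_2$ and $\ell\leq3$, or $X$ has type $B_2$ and $\ell=2$. Moreover, $Y$ is not a $p$-group, so $\gamma\notin\alpha S$ by \eqref{cent}, and $X^F\neq S$. This leaves type $A_2$ with $\ell=2$, and type $A_1$ with $\ell=3$.

In the first case $|Y|=6$, so $p=3$. But $S$ is $\PSL_3(2^f)$ or ${\rm PSU}_3(2^f)$, which has a single class of involutions. Some element of $\alpha S$ therefore centralizes an involution, against \eqref{cent}.

So $S=\PSL_2(3^f)$ with $f>1$, and $p=2$ because $|Y|=12$. The field automorphism $\gamma$ is the image of $\alpha$ under the projection onto $\Gamma$, so its order $e$ is a power of $2$. Finally, $\PSL_2(3^{f/e})$ lies in the $\{2,3\}$-group $\cent S\gamma$. It is thus solvable, and $f=e$.
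\end{proof}

The passage to chief factors is the usual one.

\begin{proof}[Proof of Theorem D(c)]
As $N$ is nonsolvable, $G$ has nonsolvable chief factors $U/V$ with $U\subseteq N$. Take any of them; it is a direct power of a nonabelian simple subgroup $S$. Working in $G/V$, choose $x$ outside $N/V$, and let $m\geq1$ be least such that $x^m$ normalizes $S$. For each $s\in S$, part (a) shows that
\[
(xs)^m=x^m\,s^{x^{m-1}}\cdots s^x\,s
\]
is a $p$-element. For $0<i<m$, the element $s^{x^i}$ lies in another simple factor, so it centralizes $S$. Hence $(xs)^m$ acts on $S$ as $\alpha s$, where $\alpha$ is the automorphism induced by $x^m$. So $\alpha S$ consists of $p$-elements, and Proposition~\ref{simple} applies.
\end{proof}

We end by showing that the chief factor in (c) need not be simple. The example takes a wreath product from \cite[Section~3]{LO} and adds a cyclic factor to make the orders equal, as in the group ${\rm A}_6\rtimes C_8$ of \cite{EOP}.

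\begin{remark}\label{example}
Let $S={\rm A}_6$ and $a\in{\rm M}_{10}\setminus S$. Every element of $aS$ has order $4$ or $8$ \cite{atlas}. In ${\rm M}_{10}\wr\langle\tau\rangle$, with $\tau$ of order $2$, put $w=(a,1)\tau$, so that $w^2=(a,a)$. Let $c$ generate a cyclic group of order $16$. Inside $({\rm M}_{10}\wr\langle\tau\rangle)\times\langle c\rangle$, set
\[
x=wc,\qquad U=S\times S,\qquad G=U\langle x\rangle,\qquad N=U\langle x^2\rangle.
\]
Then $|G:N|=2$, and each $g\in G\setminus N$ lies in $x^iU$ for some odd $i$. So $g^2\in(aS\times aS)c^{2i}$ has order $8$, and $g$ has order $16$. Thus $(G,N)$ is an equal order pair. Since $x$ interchanges the two copies of $S$, the subgroup $U\cong{\rm A}_6\times{\rm A}_6$ of $N$ is minimal normal in $G$.
\end{remark}

\end{document}
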